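\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\bar}{\overline}
\title{Reducible Brill--Noether Curves\\ with a Component in a Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stable maps $C \cup_\Gamma D \to \pp^r$, with $r \geq 3$, where $D$ is a Brill--Noether curve in a hyperplane $H$ and $C$ is a Brill--Noether curve transverse to $H$. We determine all degrees, genera, and numbers of nodes for which some such map lies in the Brill--Noether component and in no other.

When $\Gamma$ is a general set of $n$ points of $H$, we show that every such union is a Brill--Noether curve as soon as two necessary inequalities hold. This is unconditional for $r \leq 4$. For $r \geq 5$, it is enough that $D$ move, with $\Gamma$ fixed, in a family of dimension $12$, or of dimension $2$ if $n \geq r^2$. This extends a theorem of Larson, which treats the smallest $n$ satisfying a more restrictive system of inequalities.
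\end{abstract}

\section{Introduction}

To study general curves in projective space by specialization, one needs reducible curves that are known to be limits of them. Those used in Larson's proof of the Maximal Rank Conjecture \cite{mrc} have one component in a hyperplane and another transverse to it. They are constructed in \cite{rbn2}, where the problem of which combinatorial types occur is left open. Here we solve that problem for curves lying in a single component of the space of stable maps, and we remove most of the hypotheses from the main theorem of \cite{rbn2}.

Recall that when
\[\rho(d,g,r) := (r+1)d - rg - r(r+1) \geq 0,\]
exactly one component of $\bar{M}_g(\pp^r,d)$ dominates $\bar{M}_g$ and has as its general member a nondegenerate map from a smooth curve. It has dimension $(r+1)d-(r-3)(g-1)$, and its points are called \emph{BN-curves}. If $\rho(d,g,r)<0$ there are no BN-curves. A stable map is \emph{interior} if only one component of $\bar{M}_g(\pp^r,d)$ contains it.

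Fix $r \geq 3$ and a hyperplane $H \subset \pp^r$. Let $C \to \pp^r$ be a BN-curve of degree $d'$ and genus $g'$ transverse to $H$, and let $D \to H$ be a BN-curve of degree $d''$ and genus $g''$. If they are glued along a set $\Gamma$ of $n$ points, we say that $C \cup_\Gamma D$ has \emph{type}
\[\tau = (d',g';\,d'',g'';\,n).\]
Its degree is $d = d'+d''$ and its genus is $g = g'+g''+n-1$. Put
\[\rho = \rho(d,g,r), \quad \rho' = \rho(d',g',r), \quad \rho'' = \rho(d'',g'',r-1), \quad s'' = g''-d''+r-1.\]
The relevant inequalities are
\begin{gather}
g',\, g'',\, \rho',\, \rho'' \geq 0 \quad\text{and}\quad 1 \leq n \leq d', \label{obv}\\
\rho \geq 0, \label{rho}\\
n \geq s''+1. \label{sm}
\end{gather}
The first line is needed for the union to exist, and the second for it to be a BN-curve. The third is the smoothability condition of Hartshorne and Hirschowitz \cite{hh}, in the form given in \cite{rbn2}. Two further quantities measure how freely the components pass through $\Gamma$:
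\begin{align*}
e = e(d'',g'',n) &:= rd'' - (r-4)(g''-1) - (r-2)n,\\
\phi = \phi(d',g',n) &:= (r+4)d' - rg' - (r+2)n.
\end{align*}
If $\Gamma$ is general in $H$, then $e$ is the dimension of the family of curves $D$ through $\Gamma$; in particular $e \geq 0$. In this notation, Larson's result reads as follows.

\begin{thm}[Theorem~1.2 of \cite{rbn2}] \label{larson}
Given $d,g,d',g'$, let $n$ be the smallest integer for which \eqref{obv} and \eqref{rho} hold, \eqref{sm} holds strictly, and
\[e \geq 2r-2 \quad\text{and}\quad (2r-3)d' - (r-2)^2(g'-d'+n) \geq 2r^2-3r+9.\]
Then the union of general such curves $C$ and $D$ through $n$ general points of $H$ is an interior BN-curve.
\end{thm}

For $n \leq r+2$, it was shown in \cite{rbn} that \eqref{rho} and \eqref{sm} suffice; that paper also treats a range in which $D$ is nonspecial and $d' > rg'$. We know of no later general result. For instance, the recent paper \cite[Lemma~3.2]{cjl} needs a separate argument for a case with $r=4$ and $n=7$.

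Our first theorem allows every $n$, and allows equality in \eqref{sm}. In place of the two remaining hypotheses of Theorem~\ref{larson}, it asks for a single condition on either component.

\begin{thm} \label{main}
Let $\Gamma \subset H$ be a general set of $n \geq 1$ points. Let $C$ and $D$ be BN-curves through $\Gamma$ as above, each general in some component of the family of such curves. Assume any one of the following:
\begin{enumerate}
\item[(a)] $r \leq 4$;
\item[(b)] $e \geq \min(r+2,12)$;
\item[(c)] $e \geq 2$ and $n \geq r^2$;
\item[(d)] $\phi \geq 8$;
\item[(e)] some BN-curve of degree $d'-1$ and genus $g'$ passes transversely through $n-1$ general points of $H$.
\end{enumerate}
Then $C \cup_\Gamma D$ is a BN-curve if and only if \eqref{rho} and \eqref{sm} hold, in which case it is interior.
\end{thm}

Since $2r-2 \geq r+2$ for $r \geq 4$, parts (a) and (b) already contain Theorem~\ref{larson}, as well as its variant in \cite{rbn2}. Our second theorem does not require the nodes to be general, and has no auxiliary hypothesis.

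\begin{thm} \label{exist}
There is an interior BN-curve $C \cup_\Gamma D$ of type $\tau$, with $C \to \pp^r$ and $D \to H$ nondegenerate BN-curves with smooth sources and $C$ transverse to $H$, if and only if \eqref{obv}, \eqref{rho}, and \eqref{sm} hold.
\end{thm}

\begin{rem}
One would like Theorem~\ref{main} with none of (a)--(e). We have neither proved nor disproved this. In the cases left open, $r \geq 5$, $\phi \leq 7$, and $e \leq 11$; moreover $e \leq 1$ if $n \geq r^2$. For two nondegenerate components, the analogous statement can fail when both are rigid \cite[Section~1]{rbn}.
\end{rem}

We follow the strategy of \cite{rbn,rbn2}: break a rational curve off one component, check that the result is an interior curve, and absorb the rational curve into the other component. The moves involving lines, and the $(r+2)$-secant rational normal curve in $H$, come from \cite{rbn2}. There are three additional ingredients. The first is a description of limiting hyperplane sections (Section~\ref{sec:def}), which handles equality in \eqref{sm}. The second is a construction that passes through components with negative Brill--Noether number, which gives Theorem~\ref{exist} (Section~\ref{sec:exist}). Combined with the interpolation theorem of Larson and Vogt \cite{lv}, this bounds from below the number of general points in a hyperplane section (Section~\ref{sec:int}). The third is the transfer of a rational curve of large degree from $D$ to $C$, which lowers $e$ by only $2$ and makes that bound applicable (Section~\ref{sec:main}).

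\paragraph{Note:} The ground field is algebraically closed of characteristic zero.

\section{Deformations of Reducible Curves \label{sec:def}}

We denote a stable map by its source. If it contracts no component, its deformations and obstructions lie in $H^0$ and $H^1$ of its normal sheaf $N_X$ \cite[Section~2]{ghs}; we write $N_{X/H}$ when the target is $H$. We call $X$ \emph{unobstructed} if $H^1(N_X)=0$. Unobstructed curves are interior, and general BN-curves are unobstructed by the Gieseker--Petri theorem.

Let $\cD(d,g,n) \subset \bar{M}_{g,n}(H,d)$ be the component of pointed BN-curves. Let $\cC(d,g,n) \subset \bar{M}_{g,n}(\pp^r,d)$ be the closure of the locus of BN-curves that meet $H$ transversely at each marked point. Transverse intersections persist under deformation, so $\cC(d,g,n)$ is irreducible by the uniform position theorem \cite[Chapter~III]{acgh}. We call either space \emph{dominant} if its evaluation map to $H^n$ is dominant. By generic smoothness, the normal bundle of its general member, twisted down by the marked points, then has no $H^1$.

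We use the following known results.

\begin{thm}[Theorem~1.2 of \cite{lv}] \label{lv}
If $\rho(d,g,r-1) \geq 0$, then $\cD(d,g,n)$ is dominant if and only if $e(d,g,n) \geq 0$, with four exceptions. For $(r,d,g) = (4,5,2)$, $(4,6,4)$, $(6,7,2)$ the condition is $n \leq 9$ \cite{vogt,aly}, and for $(r,d,g) = (6,10,6)$ it is $n \leq 11$ \cite{stevens}.
\end{thm}

The four exceptions have Brill--Noether number at most $2$. Note also that
\begin{equation} \label{e}
e = \rho'' + 3g'' - (r-2)(n-r-2) \quad\text{and}\quad g'' = \rho'' + rs'',
\end{equation}
so $\cD(d,g,n)$ is always dominant for $n \leq r+2$.

\begin{thm}[\cite{sec}] \label{low}
If $r \leq 4$, $n \leq d$, and $\rho(d,g,r) \geq 3$, then $\cC(d,g,n)$ is dominant.
\end{thm}

(The exceptions found in \cite{sec} are $(d,g,r) = (6,4,3)$, $(8,5,4)$, $(9,6,4)$, $(10,7,4)$, and all have Brill--Noether number at most $2$.)

\begin{thm}[Theorems~1.6 and~1.9 of \cite{rbn}] \label{rbn}
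\leavevmode
\begin{enumerate}
\item[(a)] A BN-curve in $\pp^m$ remains a BN-curve after gluing on, at smooth points, a line at one or two points, a rational normal curve of degree $m$ at up to $m+2$ points, or any rational curve at one point.
\item[(b)] Let $\Gamma \subset H$ be a general set of $n \leq r+2$ points, $D \to H$ a BN-curve through $\Gamma$, and $C$ a BN-curve or a rational curve through $\Gamma$, transverse to $H$ there. If \eqref{rho} and \eqref{sm} hold, then $C \cup_\Gamma D$ is a BN-curve.
\end{enumerate}
\end{thm}

Part (a) is stated in \cite{rbn} for general points of attachment. The version above follows by specialization. Indeed, the points of attachment are in linear general position and number at most $m+2$, so any small motion of them is induced by automorphisms of $\pp^m$, which carry the rational curve along.

\medskip

By a \emph{pair} we mean a stable map $X = C \cup_\Gamma D$ without contracted components, where $C$ and $D$ are connected, $D$ maps to $H$ and is unramified along $\Gamma$, and $C$ is transverse to $H$ along $\Gamma$. For $p \in \Gamma$, the fiber $N_C|_p \simeq T_pH$ maps onto $N_{D/H}|_p$. Set
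\[N'_X = \ker\left(N_C \oplus N_{D/H} \to N_{D/H}|_\Gamma\right).\]
The vanishing of $H^1(N'_X)$ says that $C$ and $D \to H$ are unobstructed and that the two evaluation maps to $H^n$ are transverse. The space of pairs is then smooth at $X$, with tangent space $H^0(N'_X)$. This vanishing holds whenever $H^1(N_C(-\Gamma)) = H^1(N_{D/H}) = 0$. There is an exact sequence (compare \cite{hh} and \cite[Section~2]{sec})
\begin{equation} \label{seq}
0 \to N'_X \to N_X \to \oo_D(1)(\Gamma) \to 0.
\end{equation}
On $D \smallsetminus \Gamma$ the last map takes the component normal to $H$. Near $p \in \Gamma$, choose coordinates with $H = \{x=0\}$ and $X = \{xy = z_1 = \cdots = z_{r-2} = 0\}$; the map is then $v \mapsto (v(xy)/y)|_D$. So a section of $N_X$ smooths $p$ exactly when its image is nonzero at $p$.

Call a pair \emph{regular} if $H^1(N'_X) = H^1(\oo_D(1)(\Gamma)) = 0$. Regular pairs are unobstructed. A \emph{model} is a regular pair satisfying \eqref{sm}, in which $C \to \pp^r$ and $D \to H$ are nondegenerate BN-curves with smooth sources, $C$ is transverse to $H$, and $D$ is birational onto its image.

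A type $\tau$ is \emph{realizable} if $\cC(d',g',n)$ and $\cD(d'',g'',n)$ are both dominant. A \emph{main component} of
\[P_\tau = \cC(d',g',n) \times_{H^n} \cD(d'',g'',n)\]
is then one that dominates $H^n$, and a \emph{general pair} is a general point of any main component. A general pair has $H^1(N'_X)=0$. Its nodes are general points of $D$, so
\begin{equation} \label{h1}
h^1(\oo_D(1)(\Gamma')) = \max(0, s''-\#\Gamma') \quad\text{for all } \Gamma' \subseteq \Gamma.
\end{equation}
Thus a general pair satisfying \eqref{sm} is a model, and by \eqref{seq} it can be smoothed.

\begin{lm} \label{glue}
Let $Y$ be unobstructed, and let $R$ be a smooth curve glued to $Y$ along a set $S$ of points at which both are smooth and unramified. If $H^1(N_R(-S))=0$, then $Y \cup_S R$ is unobstructed and the nodes $S$ can be smoothed.
\end{lm}
\begin{proof}
Let $N \subset N_{Y \cup R}$ be the subsheaf, of finite colength, of deformations preserving these nodes. It contains $N_R(-S)$, and the quotient maps onto $N_Y$ with kernel of finite length. So $H^1(N)=0$, which gives both claims.
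\end{proof}

\begin{lm} \label{attach}
Let $X = C \cup_\Gamma D$ be a model. Glue a rational normal curve $R$ to $X$ along $S = S_C \cup S_D$, where $S_C \subset C \smallsetminus \Gamma$ and $S_D \subset D \smallsetminus \Gamma$ are nonempty sets of unramified points. Suppose that either:
\begin{enumerate}
\item[(i)] $R$ is transverse to $H$, no point of $S_C$ maps to $H$, and $(\deg R,\#S)$ is $(1,2)$ or $(r,r+2)$;
\item[(ii)] $R \subset H$, $\deg R < d''$, and $(\deg R,\#S)$ is $(1,2)$ or $(r-1,r+2)$.
\end{enumerate}
Then the pair $(C \cup R) \cup D$ in case (i), or $C \cup (D \cup R)$ in case (ii), is regular and deforms to a model.
\end{lm}
\begin{proof}
Write $M$ for $N_R$ in case (i) and for $N_{R/H}$ in case (ii). It is a sum of copies of $\oo_{\pp^1}(1)$ if $R$ is a line, and of $\oo_{\pp^1}(\deg R+2)$ otherwise, so $H^1(M(-S))=0$. Consider the subsheaf of $N'_{X \cup R}$ that preserves the nodes of $C \cup R$, respectively $D \cup R$. It contains $M(-S)$, and the quotient maps onto $N'_X$ with kernel of finite length. As in Lemma~\ref{glue}, we get $H^1(N'_{X \cup R})=0$, and these nodes can be smoothed within the space of pairs.

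The other vanishing required for regularity is clear in case (i). In case (ii) it follows from
\[0 \to \oo_R(1)(S_C-S_D) \to \oo_{D \cup R}(1)(\Gamma+S_C) \to \oo_D(1)(\Gamma) \to 0,\]
whose first term has degree at least $-1$. The enlarged component is a BN-curve by Theorem~\ref{rbn}(a). In case (ii) its image cycle is reduced, since $\deg R<d''$. The remaining properties of a model are open conditions.
\end{proof}

The next lemma locates limits of hyperplane sections on the component that lies in $H$.

\begin{lm} \label{limit}
Let $X = C \cup_\Gamma D$ be a regular pair that is a BN-curve, with $D$ smooth. Let $\sigma$ be a general section of $\oo_D(1)(\Gamma)$. Let $S$ consist of some zeros of $\sigma$ on $D \smallsetminus \Gamma$, and some points of $C \smallsetminus \Gamma$ at which $C$ meets $H$ transversely. Then $(X,S) \in \cC(d,g,\#S)$. In particular, $S \cap D$ may be any general set of at most $d''-g''+n$ points of $D$.
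\end{lm}
\begin{proof}
By Bertini's theorem, the zeros of $\sigma$ off $\Gamma$ are simple. By regularity, $\sigma$ lifts to $H^0(N_X)$, and the lift is tangent to a one-parameter family $X_t$. Each $X_t$ is a BN-curve, because $X$ is an interior BN-curve. Near $D \smallsetminus \Gamma$, the equation of $H$ pulls back to $t(\sigma+O(t))$. So every point of $S$ is a limit of points at which $X_t$ meets $H$ transversely. The last claim holds because $h^0(\oo_D(1)(\Gamma)) = d''-g''+n+1$.
\end{proof}

We will apply this with $C$ rational. Identify $\pp^r \smallsetminus H$ with a vector space, and represent $\delta$ given points of $H$ by vectors $v_i$. The maps $\pp^1 \to \pp^r$ of degree $\delta$ meeting $H$ transversely at these points are, for a suitable coordinate $t$,
\begin{equation} \label{rat}
t \mapsto v_0 + \sum_{i=1}^\delta \frac{c_i v_i}{t-t_i} \qquad (v_0 \text{ arbitrary},\ c_i \neq 0,\ t_i \text{ distinct}).
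\end{equation}
They form a nonempty irreducible family. Each has $H^1(N(-1))=0$, since $N(-1)$ is globally generated.

\begin{lm} \label{few}
Let $n \leq d$ and $\rho(d,g,r) \geq 0$. Then $\cC(d,g,n)$ is dominant if $n \leq r+1$, or if $n = r+2$ and $\rho(d,g,r) \geq 2$.
\end{lm}
\begin{proof}
The first case holds because a general hyperplane section is in linear general position. For the second we use induction on $d$.

If $d=r+2$, then $g \leq 2$. Glue a curve \eqref{rat} of degree $g+1$ to a general rational curve of degree $r+1-g$ in $H$, at $g+1$ general points. The pair is regular, and is a BN-curve by Theorem~\ref{rbn}(b). Lemma~\ref{limit} allows us to mark $r+2$ general points of the second component, and these are general in $H$.

If $d>r+2$, attach a line or a rational normal curve to a curve of lower degree through $r+2$ general points of $H$, using Theorem~\ref{rbn}(a). Start from degree and genus $(d-1,g)$ if $\rho(d,g,r) \geq r+3$. Start from $(d-1,g-1)$ if $3 \leq \rho(d,g,r) \leq r+2$, which forces $g \geq 1$. Start from $(d-r,g-r-1)$ if $\rho(d,g,r)=2$; in that case $d \equiv 2 \bmod r$, so $d \geq 2r+2$ and $g \geq r+3$.
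\end{proof}

\begin{lm} \label{rnc}
Let $X = C \cup_\Gamma D$ be a model that is a BN-curve, with $d'' \geq r$ and $\rho \geq r+1$. Let $S_C \subset (C \cap H) \smallsetminus \Gamma$ consist of $i$ points in linear general position in $H$, where $1 \leq i \leq r+1$. Then a general section $\sigma$ of $\oo_D(1)(\Gamma)$ has at least $r+1$ zeros off $\Gamma$. If $S_D$ consists of $r+2-i$ of them, then $S = S_C \cup S_D$ lies on a unique rational normal curve $R \subset H$ of degree $r-1$, and $X \cup_S R$ is an interior BN-curve.
\end{lm}
\begin{proof}
We have $h^0(\oo_D(1)(\Gamma)) = r+n-s'' \geq r+1$. So $\sigma$ and the coordinates of $D \to H$ define a nondegenerate map $D \to \pp^r$, birational onto its image. The zeros of $\sigma$ off $\Gamma$ form a general hyperplane section of this map, and projection identifies the hyperplane with $H$. There are at least $d''$ of these zeros. There are more if $\oo_D(1)$ is nonspecial, which is the case when $d''=r$. By the uniform position theorem, any $r$ of them are general points of $D$. Hence $S$ is in linear general position in $H$. So $R$ exists, is unique, and varies continuously with $S$.

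By Lemma~\ref{limit}, $(X,S)$ lies in $\cC(d,g,r+2)$, which is dominant by Lemma~\ref{few}. Therefore $X \cup_S R$ is a limit of general pairs of type $(d,g;\,r-1,0;\,r+2)$. These have Brill--Noether number $\rho-r-1 \geq 0$, so they are BN-curves by Theorem~\ref{rbn}(b). Finally, $X \cup_S R$ is interior by Lemma~\ref{attach}.
\end{proof}

\section{Proof of Theorem~\ref{exist} \label{sec:exist}}

The necessity of \eqref{obv} and \eqref{rho} is clear. Every component of $P_\tau$ has dimension at least
\[\dim \cC(d',g',n) + \dim \cD(d'',g'',n) - (r-1)n = (r+1)d-(r-3)(g-1) + s''-n-r.\]
Letting $H$ vary adds $r$ dimensions. If $n \leq s''$, any curve as in the theorem therefore moves in an irreducible family of reducible curves whose dimension is at least that of the Brill--Noether component. Such a family lies in some other component. This proves that \eqref{sm} is necessary.

For the converse we need two operations on components. Let $M$ be a component of a space of stable maps to $\pp^r$ whose general member $Y$ is smooth, nondegenerate, and unobstructed. The unions of $Y$ with a general $2$-secant line form an irreducible family. By Lemma~\ref{glue}, it lies in a unique component $\lambda M$, whose general member has the same three properties. Define $\kappa M$ in the same way, using $(r+2)$-secant rational normal curves of degree $r$; these attachments go back to Sernesi \cite{sernesi}.

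By the specialization argument following Theorem~\ref{rbn}, attaching such a curve to \emph{any} member of $M$, at smooth points, gives a member of $\lambda M$ or $\kappa M$. Attaching one of each kind to $Y$ gives an unobstructed curve, so
\begin{equation} \label{comm}
\lambda\kappa M = \kappa\lambda M.
\end{equation}
(A similar reordering of secant curves appears in \cite[Lemma~2.7]{clv}.) The operation $\lambda$ raises the Brill--Noether number by $1$, and $\kappa$ preserves it. Both send Brill--Noether components to Brill--Noether components.

We now prove the following by induction on $n$. \emph{If $\tau$ satisfies \eqref{obv}--\eqref{sm}, then some model of type $\tau$ is a BN-curve. If $\rho \geq r+1$, it can be chosen with $C \cap H$ in linear general position.} For $n \leq r+1$, a general pair works, by Lemma~\ref{few} and Theorem~\ref{rbn}(b). So let $n \geq r+2$.

\paragraph{\boldmath Case 1: $d'' \geq 2r-1$.}
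Put $j = \min(g'',r)+1$ and $i = r+2-j$, and consider the type
\[(d',g';\ d''-r+1,\ g''-j+1;\ n-i).\]
Its Brill--Noether number is $\rho+r+1$, and its second component has degree at least $r$. Either that component is rational, or $i=1$ and it has invariants $\rho''$ and $s''-1$. So this type satisfies \eqref{obv}--\eqref{sm}. By induction it has a model that is a BN-curve, with $C \cap H$ in linear general position. Since $n \leq d'$, at least $i$ points of $C \cap H$ are not nodes. Lemmas~\ref{rnc} and~\ref{attach} give the required model of type $\tau$.

\paragraph{\boldmath Case 2: $d'' \leq 2r-2$.}
Since $d'' = \rho''+(r-1)(s''+1)$, we have $s'' \leq 1$. By Lemma~\ref{attach}, each of the following operations, followed by a small deformation, turns a model into a model.
\begin{itemize}
\item[$L$:] Attach the line joining general points of $C$ and $D$. This adds $(1,0,1)$ to $(d',g',n)$.
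\item[$R_i$:] For $1 \leq i \leq r$, attach a general rational normal curve $R$ of degree $r$ through a set $S$ of $i$ general points of $D$ and $r+2-i$ general points of $C$. It is transverse to $H$ because $N_R(-S)$ is globally generated. This adds $(r,r+1-i,i)$ to $(d',g',n)$.
\item[$L_H$:] Attach the line joining a point of $(C \cap H) \smallsetminus \Gamma$ to a general point of $D$. This adds $1$ to $d''$ and to $n$.
\end{itemize}
The operations $L$, $R_r$, and $L_H$ preserve the linear general position of $C \cap H$, since any new points of $C \cap H$ are general points of $D$.

Put $t = \min(\max(0,-s''),\,n-r-1)$. We claim that a model of type $\tau$ can be obtained by these operations from a general pair $X_0 = C_0 \cup_{\Gamma_0} D_0$ of a realizable type
\[(d_0,g_0;\ d''-t,g'';\ n_0), \qquad n_0 \in \{r+1,r+2\}.\]
Note that $\rho(d''-t,g'',r-1) = g''-r(s''+t) \geq 0$ and $s''+t \leq 1$, so such an $X_0$ is a smoothable model. Its Brill--Noether number may be negative. The last $t$ operations will be $L_H$, which is possible since $n \leq d'$. If $n-t=r+1$, no others are needed.

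Otherwise $t \geq -s''$ and $m := n-t-r-2 \geq 0$. From $\rho = \rho'+d''+r(r-s''-n)$ we get
\[x := \rho'-rm \geq \rho+2r-d'' \geq \rho+2.\]
By Lemma~\ref{few}, it suffices to undo operations $L$ and $R_i$, starting from $(d',g',n-t)$, until $m=0$ and $\rho' \geq 2$, keeping the genus nonnegative and the degree at least $m+r+2$. In the rest of this paragraph, $d',g',\rho',m,x$ denote the current values. Undoing $L$ lowers $m$ and $x$ by $1$. Undoing $R_i$ lowers $m$ by $i$ and preserves $x$. First undo $R_r$ for as long as $m \geq r$ and $g' \geq 1$. If now $g'=0$ or $x \geq m+2$, undo $L$ exactly $m$ times, and we are done. If not, then $2 \leq x \leq m+1 \leq r$. Undo $L$ exactly $x-2$ times, so that $1 \leq m \leq r-1$ and $\rho'=rm+2$. Then $d' \equiv 2 \bmod r$ and $d'>r+2$. Hence $d' \geq 2r+2$ and $g' \geq r+3-m$, and we finish by undoing $R_m$.

This proves the claim. An operation $R_i$ with $i<r$ was used only when $x \leq r$. So the resulting model $X$ has $C \cap H$ in linear general position if $\rho \geq r+1$.

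It remains to see that $X$ is a BN-curve. Let $M_0$ be the component containing $X_0$. Suppose that $\ell$ lines and $c$ curves of degree $r$ were attached. All intermediate curves are unobstructed, so $X \in \kappa^c\lambda^\ell M_0$ by \eqref{comm}. Now attach instead $\ell$ general $2$-secant lines $L_1,\ldots,L_\ell$ of $C_0$ to $X_0$. This gives an unobstructed member
\[(C_0 \cup L_1 \cup \cdots \cup L_\ell) \cup_{\Gamma_0} D_0\]
of $\lambda^\ell M_0$. Its Brill--Noether number is $\rho \geq 0$, and $\Gamma_0$ consists of at most $r+2$ general points. By Theorem~\ref{rbn} it is a BN-curve. Thus $\lambda^\ell M_0$ is a Brill--Noether component, and so is $\kappa^c\lambda^\ell M_0$. \qed

\section{Theorem~\ref{exist} Implies an Interpolation Bound \label{sec:int}}

Write $k = n-d+g$, so that $\phi(d,g,n) = 2(d+g)-(r+2)k$. If $\cC(d,g,n)$ is dominant, its general member satisfies
\[\chi(N_C(-\Gamma)) = h^0(N_C(-\Gamma)) \geq h^0(N_C(-1)) \geq r+1.\]
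The last inequality holds because $H^0(T_{\pp^r}(-1))$ injects into $H^0(N_C(-1))$, as no point lies on every tangent line of $C$. By Riemann--Roch, this necessary condition reads
\begin{equation} \label{nec}
\phi(d,g,n)+3k = 2(d+g)-(r-1)k \geq 4.
\end{equation}
We prove a converse with $r+2$ in place of $r-1$. Curves in hyperplanes are used for related purposes in \cite{sec,ibe}.

\begin{prop} \label{int}
Let $r \geq 5$ and $r \leq n \leq d$. Suppose that $\rho(d,g,r) \geq n-r$ and $\phi(d,g,n) \geq 4$, the latter strictly if $r=6$. Then $\cC(d,g,n)$ is dominant.
\end{prop}
\begin{proof}
If $k<0$, we may increase $n$ to $d-g$, which preserves the hypotheses. So assume $k \geq 0$, and put $(d_1,g_1) = (d-k-1,\,g-k)$. Then
\begin{gather*}
g_1 = d-n \geq 0, \qquad \rho(d_1,g_1,r-1) = \rho(d,g,r)-(n-r) \geq 0,\\
g_1-d_1+r-1 = k-(n-r) \leq k, \qquad e(d_1,g_1,n) = \phi(d,g,n)-4 \geq 0.
\end{gather*}
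Consider the unions $X = C_0 \cup_\Delta Y$, where $Y \to H$ is a smooth BN-curve of degree $d_1$ and genus $g_1$, the set $\Delta \subset Y$ has $k+1$ points, and $C_0$ is as in \eqref{rat} with $\delta=k+1$. They have degree $d$ and genus $g$, and form an irreducible family whose general member is a regular pair.

All of them are BN-curves. If $k+1<r$, this follows from Theorem~\ref{rbn}(b). If $k+1 \geq r$, the family contains an interior BN-curve by Theorem~\ref{exist}, and so lies in the Brill--Noether component. (Here $\Delta$ need not be general in $H$.)

Since $d_1-g_1+k+1=n$, Lemma~\ref{limit} shows that a general $X$, marked at $n$ general points of $Y$, lies in $\cC(d,g,n)$. By Theorem~\ref{lv}, these points are general in $H$ unless $r=6$ and $(d_1,g_1,n)$ is $(7,2,10)$ or $(10,6,12)$. The first case has $\phi(d,g,n)=4$, and was excluded. In the second, $(d,g)=(18,13)$, and we use instead a general pair of type $(7,1;\,11,6;\,7)$. It is a BN-curve by Theorem~\ref{rbn}(b). Lemma~\ref{limit} lets us mark $12$ general points of its second component, and $\cD(11,6,12)$ is dominant.
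\end{proof}

\section{Proof of Theorem~\ref{main} \label{sec:main}}

The necessity of \eqref{rho} is clear. If $n \leq s''$ and $X$ is a general pair, then $h^0(\oo_D(1)(\Gamma))=r$ by \eqref{h1}, so $h^0(N_X) \leq h^0(N'_X)+r$ by \eqref{seq}. Deforming the pair and the hyperplane already gives a family of that dimension. So every deformation of $X$ is reducible, and \eqref{sm} is necessary.

Call a type \emph{admissible} if it is realizable and satisfies \eqref{rho} and \eqref{sm}. Its general pairs are regular, hence interior. Call a realizable type a \emph{BN-type} if all its general pairs are BN-curves. We must show that an admissible type satisfying one of (a)--(e) is a BN-type.

\begin{lm} \label{spec}
Let $\tau$ be realizable.
\begin{enumerate}
\item[(a)] A point of $P_\tau$ whose image in one of the two factors is general lies in a main component.
\item[(b)] Let $E' \subset \cC(d',g',n)$ and $E'' \subset \cD(d'',g'',n)$ be constructible sets that dominate $H^n$. Then every main component meets $E' \times_{H^n} E''$.
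\end{enumerate}
\end{lm}
\begin{proof}
In (a), one evaluation map is smooth at the given point, so the projection to the other factor is smooth there. For (b), work over the geometric generic point of $H^n$. There a main component contains a product $U' \times U''$ of components of the two fibers. As $\cC(d',g',n)$ is irreducible, the Galois group permutes the components of its fiber transitively. It also preserves the nonempty fiber of $E'$, which must therefore meet $U'$. Likewise $E''$ meets $U''$.
\end{proof}

\begin{lm} \label{move}
Let $(a,n_1,j)$ be $(1,1,2)$, $(1,2,1)$, $(1,2,2)$, or $(1+(r-2)b,\ 2+rb,\ 1)$ with $b \geq 1$. Consider the types
\begin{align*}
\tau_- &= (d_0,\ g_0;\ \ d_1+a,\ g_1+j-1;\ \ n_1+n_2),\\
\tau_+ &= (d_0+a,\ g_0+n_1-1;\ \ d_1,\ g_1;\ \ n_2+j).
\end{align*}
Suppose that $\cC(d_0,g_0,n_1+n_2)$ and $\cD(d_1,g_1,n_2+j)$ are dominant, and that
\begin{equation} \label{n2}
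n_2 \geq \max(0,\ g_1-d_1+r-1).
\end{equation}
If $a>1$, suppose also that $(d_0,g_0;\,a,0;\,n_1)$ is a BN-type. Then $\tau_-$ and $\tau_+$ are realizable, and if one of them is a BN-type then so is the other.
\end{lm}
\begin{proof}
Let $A \to H$ be a general rational curve of degree $a$, with general subsets $\Gamma_1$ and $\Delta$ of sizes $n_1$ and $j$. Each subset separately is general in $H$; for $a>1$ this is because $e(a,0,n_1)=0$. Let $\Gamma_2 \subset H$ be a general set of $n_2$ points. Choose a general $C \in \cC(d_0,g_0,n_1+n_2)$ through $\Gamma_1 \cup \Gamma_2$, and a general $B \in \cD(d_1,g_1,n_2+j)$ through $\Delta \cup \Gamma_2$, in any components of the respective fibers. Let $T$ be the family of all the resulting curves
\[X = C \cup_{\Gamma_1 \cup \Gamma_2} (A \cup_\Delta B) = (C \cup_{\Gamma_1} A) \cup_{\Delta \cup \Gamma_2} B.\]

Written the first way, $X$ is a regular pair, and hence interior. Indeed, $H^1(N_C(-\Gamma_1-\Gamma_2))=0$, and $A \cup B \to H$ is unobstructed by Lemma~\ref{glue}. Moreover, in
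\[0 \to \oo_A(1)(\Gamma_1-\Delta) \to \oo_{A \cup B}(1)(\Gamma_1+\Gamma_2) \to \oo_B(1)(\Gamma_2) \to 0,\]
the first term has nonnegative degree and the last is nonspecial by \eqref{n2}.

By Theorem~\ref{rbn}(a), $(A \cup B,\ \Gamma_1 \cup \Gamma_2)$ lies in $\cD(d_1+a,g_1+j-1,n_1+n_2)$. The pair $C \cup_{\Gamma_1} A$ is regular. It is a BN-curve, by Theorem~\ref{rbn}(a) if $a=1$, and by hypothesis and Lemma~\ref{spec}(a) if $a>1$. Since $j \leq a+n_1$, Lemma~\ref{limit} puts $(C \cup A,\ \Delta \cup \Gamma_2)$ in $\cC(d_0+a,g_0+n_1-1,n_2+j)$. In both cases the marked points are general in $H$, so both types are realizable.

By Lemma~\ref{spec}, for either sign, every member of $T$ lies in a main component of $P_{\tau_\pm}$, and every main component contains a member of $T$. The members of $T$ are interior. So $\tau_\pm$ is a BN-type if and only if all members of $T$ are BN-curves.
\end{proof}

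For a type $\tau$, put $k = n-d'+g'$, $u = d'-n$, and $w = \rho''-s''$. Expanding the definitions gives
\begin{align}
\phi &= 2n+4u-rk = 3d'+\rho'-r-(r+2)(n-r), \label{iphi}\\
w &= \rho+n+3u+1-\phi = \rho-\rho'+r(n-r-1)+1, \label{iw}\\
(r+1)\rho'' &= rw+g'', \label{irho}\\
(r+1)(e+2) &= (3r+4)g''+(r+2)(n-1)+r(\rho-\rho'). \label{ie}
\end{align}
A realizable type has $e \geq 0$, $u \geq 0$, and $\phi+3k \geq 4$ by \eqref{nec}. Let $\tau_0$ be the type $(11,3;\,8,2;\,11)$ with $r=6$; it has $e=2$, $\phi=4$, $k=3$, and $u=0$. Call an admissible type \emph{tractable} if at least one of the following holds:
\begin{enumerate}
\item[(A)] $r \leq 4$;
\item[(B)] $\cC(d'-1,g',n-1)$ is dominant;
\item[(C)] $\phi+(r+6)\lfloor e/2 \rfloor \geq 8$ and $\tau \neq \tau_0$;
\item[(D)] $e \geq 2$ and $k \geq 2r$.
\end{enumerate}

Each hypothesis of Theorem~\ref{main} implies tractability. This is immediate for (a), (d), and (e), so let $r \geq 5$ and suppose (b) or (c) holds. If $k \geq 2r$ we have (D). If $k \leq 2r-1$ and (b) holds, then $\phi \geq 7-6r$ and
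\[(r+6)\lfloor e/2 \rfloor \geq (r+6)\min\left(\tfrac{r+1}{2},6\right) \geq 6r+1,\]
which gives (C). If $k \leq 2r-1$ and (c) holds, then $\phi>0$ by \eqref{iphi}, which again gives (C).

We show that every tractable type is a BN-type, by induction on $n$ and, for fixed $n$, on $g''$. By Theorem~\ref{rbn}(b), we may assume $n \geq r+3$.

\paragraph{\boldmath Case 1: $n \leq s''+2$.}
Here $s'' \geq r+1$, and \eqref{e} gives $e \geq (2r+2)s''$. Consider
\[\tau' = (d',g';\ d''-r+1,\ g''-r;\ n-1).\]
Its invariants are $\rho+r+1$, $\rho''$, $s''-1$, and $e-2r-2 \geq r+2$. Since $s''-1 \geq 3$, its second component is not an exception in Theorem~\ref{lv}, and has degree at least $r$. So $\tau'$ is admissible and satisfies (b). By induction it is a BN-type.

Take a general $(D',\Gamma') \in \cD(d''-r+1,g''-r,n-1)$ and a general point $q \in H$. As in Lemma~\ref{rnc}, let $R \subset H$ be the rational normal curve through $q$ and $r+1$ zeros of a general section of $\oo_{D'}(1)(\Gamma')$. Glue $R$ to $D'$ at these zeros. The pointed curves $(D' \cup R,\ \Gamma' \cup \{q\})$ lie in $\cD(d'',g'',n)$ and dominate $H^n$. By Lemma~\ref{spec}, each main component of $P_\tau$ contains a curve $C \cup (D' \cup R)$ with $C$ general, and the model $C \cup_{\Gamma'} D'$ is a BN-curve. By Lemma~\ref{rnc}, $C \cup D' \cup R$ is an interior BN-curve. So $\tau$ is a BN-type.

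\medskip

From now on $n \geq s''+3$. This guarantees \eqref{n2}, and \eqref{sm} for the new type, in each use of Lemma~\ref{move} with $a=1$ below. Note that the lemma does not change $\rho$.

\paragraph{Case 2: (B) holds.}
Apply Lemma~\ref{move} with $(a,n_1,j)=(1,1,2)$ and $\tau_+=\tau$. Then
\[\tau_- = (d'-1,g';\ d''+1,g''+1;\ n-1),\]
and $e$ is replaced by $e+r+2$. So $\tau_-$ satisfies (b), and we conclude by induction.

\paragraph{\boldmath Case 3: $r \leq 4$ or $\phi \geq 8$.}
Suppose first that $\rho' \geq n$, so that $\rho(d'-1,g',r) \geq n-1-r$. Then (B) holds, and we are in Case~2. For $r \geq 5$ this follows from Proposition~\ref{int}, as $\phi(d'-1,g',n-1)=\phi-2$. For $r \leq 4$ it follows from Lemma~\ref{few} if $n=r+3$, and from Theorem~\ref{low} otherwise.

So let $\rho' \leq n-1$. By \eqref{iw}, $w \geq (r-1)(n-r-2)>0$, and hence $\rho'' \geq 1$ by \eqref{irho}. Rewrite \eqref{ie} as
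\begin{equation} \label{small}
(r+1)(e+2) = (3r+4)g''+2(n-1)+r(\rho+n-1-\rho'),
\end{equation}
where the last term is nonnegative and $2(n-1) \geq 2r+4$. In each of the three subcases below, the type we reach has a larger value of $\phi$, and so is tractable.

If $g'' \geq 1$, then \eqref{small} gives $e \geq 4$, so $e(d''-1,g''-1,n) = e-4 \geq 0$. An exception in Theorem~\ref{lv} would require $r \in \{4,6\}$, $n \geq 10$, and $\rho'' \leq 3$; but then $w \geq 10$, contradicting \eqref{irho}. So Lemma~\ref{move}, with $(1,2,2)$ and $\tau_-=\tau$, reduces us to $(d'+1,g'+1;\,d''-1,g''-1;\,n)$.

If $g''=0$, then $\rho''$ is a multiple of $r$, so $\rho'' \geq r$; and \eqref{small} gives $e \geq 1$. If $e \geq 2$, then Lemma~\ref{move}, with $(1,2,1)$ and $\tau_-=\tau$, reduces us to $(d'+1,g'+1;\,d''-1,0;\,n-1)$.

Finally, let $g''=0$ and $e=1$. Then \eqref{small} forces $\rho'=n-1$ and $2(n-1)=3(r+1)$, so $r$ is odd. Since $d' \equiv \rho' \bmod r$, we have $d' \neq n$, and so $n \leq d'-1$. Also $g' \geq 1$, since otherwise $\rho' = (r+1)(d'-r) > n-1$. Now $\rho(d'-1,g'-1,r)=n-2$ and $\phi(d'-1,g'-1,n)=\phi-4$. So $\cC(d'-1,g'-1,n)$ is dominant, by Proposition~\ref{int} or Theorem~\ref{low}. The space $\cD(d'',1,n-1)$ is dominant too, as $d'' \geq r$ and $e(d'',1,n-1)=3$. Applying Lemma~\ref{move} with $(1,2,2)$ and then with $(1,2,1)$, we pass from $\tau$ to
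\[(d'-1,g'-1;\ d''+1,1;\ n) \quad\text{and then to}\quad (d',g';\ d'',1;\ n-1).\]
The last type is a BN-type by induction.

\paragraph{\boldmath Case 4: $r \geq 5$, $\phi \leq 7$, and either (C) holds or $e \geq r+3$.}
Here $e \geq 2$ and $\tau \neq \tau_0$. We first reduce to the case $w \geq r$. By \eqref{iw}, $w \geq n+3u-6$, which is at least $r$ unless $u=0$ and $n \leq r+5$. In that situation $\phi = 2n-rg' \leq 7$ forces $g' \geq 2$. If $g' \geq 3$, then $w \geq rg'-n+1 \geq 2r-4 \geq r$. If $g'=2$, then $d'=n=r+3$, and Lemma~\ref{few} puts us in Case~2.

So $w \geq r$, and $\rho'' \geq r$ by \eqref{irho}. Hence $\cD(d''-1,g'',n-1)$ is dominant, unless $r=6$ and $(d'',g'',n)$ is $(11,6,13)$ or $(8,2,11)$. The first has $w=6<n-6$, which is impossible. The second has $w=9$, so \eqref{iphi} and \eqref{iw} give
\[7 \geq \phi = 22+4u-6k \geq 3+3u.\]
This forces $u=0$ and $k=3$, that is, $\tau=\tau_0$, which is also impossible.

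We may therefore apply Lemma~\ref{move} with $(1,2,1)$ and $\tau_-=\tau$. The type
\[\tau_+ = (d'+1,g'+1;\ d''-1,g'';\ n-1)\]
has invariants $\phi+r+6$, $e-2$, $k-1$, and $u+2$; in particular it is not $\tau_0$. If $\tau$ satisfies (C), then so does $\tau_+$. If not, then $e \geq r+3$ and
\[3k \geq 4-\phi \geq \tfrac12(r+6)(r+2)-3 > 6r,\]
so $\tau_+$ satisfies (D). Either way, we conclude by induction.

\paragraph{\boldmath Case 5: $r \geq 5$, (C) fails, $k \geq 2r$, and $2 \leq e \leq r+2$.}
This is the only case left. Put $\theta = 4-\phi$ and $G = r^2+4r-8$. Since (C) fails, $\theta \geq r+3$. Let $b \geq 1$ be the least integer with $r+6+bG \geq \theta+4$. Then
\begin{equation} \label{theta}
3k \geq \theta \geq r+3+(b-1)G.
\end{equation}
Put $a = 1+(r-2)b$ and $\nu = n-rb-1$. We will apply Lemma~\ref{move} with $\tau_-=\tau$ and
\[\tau_+ = (d'+a,\ g'+rb+1;\ \ d''-a,\ g'';\ \ \nu).\]
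For $\tau_+$, the invariant $e$ is replaced by $e-2$, and $\phi$ by $\phi+r+6+bG \geq 8$.

\emph{The component in $H$.} By \eqref{iphi} and \eqref{iw}, $2w \geq rk+\theta-2$. If $b=1$, then $k \geq 2r$ and $\theta \geq r+3$ give $2w-2(r+1)a \geq r+3 \geq 8$. If $b \geq 2$, then \eqref{theta} gives
\[\theta-6a \geq (r^2-7r+13)+(b-2)(r^2-2r+4) > 0.\]
So $k \geq 2a$, and $2w-2(r+1)a \geq 4a-2 \geq 8$. In both cases \eqref{irho} yields
\[(r+1)\,\rho(d''-a,g'',r-1) = r\big(w-(r+1)a\big)+g'' \geq 4r,\]
so $\rho(d''-a,g'',r-1) \geq 4$. Now apply \eqref{e} to $\tau_+$:
\[r \geq e-2 \geq 4+3g''-(r-2)(\nu-r-2).\]
This forces $\nu \geq r+2$. It also forces \eqref{sm} for $\tau_+$, which is the condition \eqref{n2}, since otherwise $g'' \geq r\nu$. Finally, $\cD(d''-a,g'',\nu)$ is dominant by Theorem~\ref{lv}.

\emph{The transverse component.} We must show that $\tau_1 = (d',g';\,a,0;\,rb+2)$ is a BN-type. It is realizable, and $rb+2<n$. Its Brill--Noether number is
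\[\rho_1 = \rho(d'+a,\ g'+rb+1,\ r) = \rho'+1-(r+2)b.\]
Applying \eqref{ie} to $\tau_+$, we get
\[r(\rho-\rho_1) \leq (r+1)e-(r+2)(\nu-1) \leq 0.\]
So $\rho_1 \geq 0$, and $\tau_1$ is admissible. If $b=1$, it is a BN-type by Theorem~\ref{rbn}(b).

If $b \geq 2$, it suffices by induction to show that $\phi(d',g',rb+2) \geq 8$. From $\rho' \geq 0$ and \eqref{nec} we obtain $(4r+2)d' \geq r\big((r-1)k+2r+6\big)$. Since $r/(4r+2) \geq 2/9$, the bound \eqref{theta} gives
\[3d' \geq \tfrac29\big((r+3)(r+5)+(b-1)(r-1)G\big).\]
Using \eqref{iphi} and $\rho' \geq (r+2)b-1$, we conclude that
\begin{align*}
\phi(d',g',rb+2) &\geq 3d'-2r-3-(b-1)(r-1)(r+2)\\
&\geq \frac{2r^2-2r+3}{9}+\frac{(b-1)(r-1)(2r^2-r-34)}{9} \geq \frac{43+44}{9} > 8.
\end{align*}

All the hypotheses of Lemma~\ref{move} are now verified. The type $\tau_+$ is admissible, satisfies (d), and has $\nu<n$ nodes. By induction it is a BN-type, and hence so is $\tau$. \qed

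\end{document}
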